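\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{thm-restate}
\usepackage{hyperref,cleveref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\E}{\mathbb E}

\begin{document}

\title{Random Splits, Cut Sampling, and Augmenting Paths}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Li's theorem (2026) that augmenting paths can find a maximum flow, of value $F$, in a directed, uncapacitated graph in $(m+nF)\cdot n^{o(1)}$ time. Our algorithm is always correct, runs in $O((m+nF)\log^4n)$ expected time, and is built from balanced search trees alone.

Following Li, Li, and Zhang (2026), we grow a search tree by sampling arcs from its boundary and re-weighting each sampled arc. Their sampler, like the sparsifier in the original proof, relies on expanders. We replace it with rejection sampling on a partition of the edges that is occasionally split, at random, along the cut being queried. The analysis uses only counting, linearity of expectation, and Markov's inequality.
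\end{abstract}

\section{Introduction}

The uncapacitated maximum flow problem asks for a largest collection of arc-disjoint paths from $s$ to $t$ in a directed graph with $n$ vertices and $m$ arcs. If the answer is $F$, then the algorithm of Ford and Fulkerson~\cite{FF56} finds it with $F+1$ graph searches of $O(m)$ time each. Karger and Levine~\cite{KL15} brought the amortized cost of a search down to nearly $n$ on undirected graphs, and Li~\cite{Li26} recently did the same on directed graphs, for a total of $(m+nF)\cdot n^{o(1)}$. Li's proof imports two substantial results: the dynamic minimum ratio cut data structure of van den Brand et al.~\cite{BCK+24} and the dynamic expander decomposition of Goranci et al.~\cite{GRST21}.

We prove Li's theorem without either one, and the $n^{o(1)}$ factor becomes polylogarithmic as a result.

\begin{theorem}\label{thm:main}
A maximum flow in a directed, uncapacitated graph can be computed by a randomized augmenting paths algorithm that is always correct and takes $O((m+nF)\log^4n)$ expected time, where $F$ is the maximum flow value. A variant takes $O((m+nF)\log^5n)$ time with high probability.\footnote{That is, with probability at least $1-n^{-c}$ for any desired constant $c$.}
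\end{theorem}

As in~\cite{Li26}, starting with blocking flows gives a bound that does not depend on $F$.

\begin{corollary}\label{cor:main}
A maximum flow in a directed, uncapacitated graph can be computed by a randomized augmenting paths algorithm in $O(m\sqrt n\log^2n)$ expected time.
\end{corollary}

\subsection{Our Techniques}

We build on the matching algorithm of Li, Li, and Zhang~\cite{LLZ26}. Their result is an $n^{2+o(1)}$ bound for simple skew-symmetric graphs, but they also outline their method for ordinary flows, and this is the simplest earlier route to Li's theorem that we know. Let $S$ be the set of vertices reached so far in the residual graph. Sample an arc that crosses the cut in either direction, with probability proportional to a weight $1/x(e)$. If the arc leaves $S$, then extend the search and decrease $x(e)$, and if it enters $S$, then increase $x(e)$. When the change is proportional to $x(e)$, every crossing arc moves by the same amount in expectation, up or down according to its direction. The flow that remains to be sent has more arcs leaving $S$ than entering it, and this keeps the values $x(e)$ from growing.

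Both this search and the idea of tracking $x$ on the remaining flow are due to~\cite{LLZ26}. We streamline them in \Cref{sec:flow}, where a direct count and one potential function take the place of an energy function, two supermartingales, and an outer loop that guesses the remaining flow value.

The real cost of this route lies in sampling from a cut while both the cut and the weights change, which~\cite{LLZ26} do with expander techniques. Our main contribution, in \Cref{sec:sampler}, is an elementary sampler. Expanders are useful because a random edge at the smaller side of \emph{any} cut is likely to cross it. However, we only care about the cuts that are actually queried. We therefore keep the edges in pieces with no expansion guarantee at all, and draw edges from the smaller sides of pieces until one crosses. This gives exactly the right distribution whatever the pieces are, so only the running time is at stake.

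To control the time we add one rule: after drawing from a side of size $\mu$, split that piece along the cut with probability $1/\mu$ and re-insert its crossing edges. In expectation, the number of draws then equals the total size of the sides that are split off, which a halving argument bounds. Likewise, the number of re-insertions equals the number of successful draws in expectation. The algorithm never looks for a sparse cut, or even tests whether a cut is sparse.

\subsection{Related Work}

Drawing edges from the smaller side of a cut, and setting the crossing edges aside when they are rare, comes from the dynamic connectivity algorithm of Henzinger and King~\cite{HK99}. Charging work to the smaller side goes back at least to Even and Shiloach~\cite{ES81}. We handle insertions by the logarithmic method of Bentley and Saxe~\cite{BS80}, which Bernstein et al.~\cite{BBG+22} use in a similar way to maintain a partition of the edges into expanders.

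Faster flow algorithms are known by other means. Almost-linear time was reached with interior point methods~\cite{CKL+22,BCK+24}, and then by Li and Wice~\cite{LW26} with balancing weights and the data structure of~\cite{BCK+24}. A recent preprint of Wice~\cite{Wic26} obtains near-linear time through convex optimization over the cuts of a congestion approximator. Among augmenting paths algorithms, Bernstein et al.~\cite{BBST24,BBL+25} achieve almost-quadratic time with directed expander hierarchies. We use none of these flow algorithms.

\subsection{Preliminaries}

Let $G=(V,E)$ be the input graph, where parallel arcs are allowed and $s\ne t$. A \emph{flow} is a function $f:E\to\{0,1\}$ that is conserved at all vertices except $s$ and $t$, and its value $|f|$ is the net flow out of $s$. A maximum flow yields $F\le m$ arc-disjoint paths in $O(m)$ time. The \emph{residual graph} $G_f$ reverses the arcs with $f(e)=1$; an arc keeps its identity when it is reversed. To \emph{augment} along a path from $s$ to $t$ in $G_f$ is to reverse its arcs, which raises $|f|$ by one. Such a path exists if and only if $|f|<F$~\cite{FF56}.

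For $S\subseteq V$, we write $\partial^+S$ and $\partial^-S$ for the arcs of the current residual graph that leave and enter $S$. Their union $\partial S$ does not depend on directions, and we use the same notation in undirected graphs. For a function $w$ on arcs and a set $X$ of arcs, $w(X)=\sum_{e\in X}w(e)$. Logarithms are in base $2$. Arithmetic on polynomially bounded integers, and drawing a uniform integer from a polynomially bounded range, take constant time.

We discard self-loops and isolated vertices (if $s$ or $t$ is isolated, then $F=0$), so that $n\le2m$. We also assume that $m\le n^5$. Otherwise, merge parallel arcs into at most $n^2$ capacitated arcs, and the shortest augmenting paths algorithm~\cite{EK72} finishes in $O(n\cdot(n^2)^2)=O(m)$ time.

\section{Maximum Flow Algorithm}\label{sec:flow}

The algorithm uses the following data structure, which we construct in \Cref{sec:sampler}.

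\begin{definition}[Cut sampler]
Let $U$ be a power of two. A \emph{cut sampler} maintains a set $S\subseteq V$ and a loopless undirected multigraph on $V$ with at most $m$ edges, each with a weight $w(e)\in\{1,\frac12,\frac14,\ldots,\frac1U\}$. Initially $S=\emptyset$ and there are no edges. The operations are:
\begin{itemize}
\item $\textsc{Insert}(e)$, $\textsc{Delete}(e)$: add the edge $e$ with a given weight, or remove it.
\item $\textsc{Move}(v)$: move the vertex $v$ into or out of $S$.
\item $\textsc{Sample}()$: if $\partial S=\emptyset$, report this. Otherwise, return each $e\in\partial S$ with probability $w(e)/w(\partial S)$, conditioned on everything that happened before the call.
\end{itemize}
\end{definition}

\begin{restatable}{theorem}{SamplerTheorem}\label{thm:sampler}
For $m,U\le n^{O(1)}$, there is a cut sampler that processes any sequence of at most $N$ operations in $O(n+N\log^3n)$ expected time, even if each operation depends on the earlier answers.
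\end{restatable}

Let $U$ be the least power of two that is at least $2m^3n^2$. Each arc $e$ has a value $x(e)$ and is kept in a cut sampler as an undirected edge of weight $w(e)=1/x(e)$. The algorithm starts with $f=0$, $S=\{s\}$, and $x(e)=1$ for all $e$, and repeats the following iteration.

\begin{enumerate}
\item Call $\textsc{Sample}()$. If $\partial S=\emptyset$, leave the loop. Otherwise, let $e$ be the sampled arc, and perform whichever of the next two steps applies.
\item \emph{Doubling.} If $e\in\partial^-S$, set $x(e)\gets2x(e)$. If now $x(e)=U$, leave the loop.
\item \emph{Advance.} If $e=(u,v)\in\partial^+S$, set $x(e)\gets1$, add $v$ to $S$, and make $e$ the parent arc of $v$. If $v=t$, augment along the path of parent arcs from $s$ to $t$, and start a new search by setting $S\gets\{s\}$.
\end{enumerate}

Every iteration begins with $s\in S$ and $t\notin S$, and the values $x(e)$ carry over from one search to the next. After the loop, a \emph{clean-up} finds augmenting paths by breadth-first search until there are none. The output is therefore always a maximum flow.

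\subsection{Weight Bounds}

We show that the loop is short, and that it rarely leaves any flow for the clean-up.

\begin{lemma}[Few iterations]\label{lem:iterations}
The loop always ends within $O((m+nF)\log n)$ iterations.
\end{lemma}
\begin{proof}
There are at most $F+1$ searches, each with at most $n-1$ advances. Counting the initialization, a value $x(e)$ is thus set to $1$ at most $m+(n-1)(F+1)=O(m+nF)$ times in total. Each time, it is then doubled at most $\log U=O(\log n)$ times before it is reset or the loop ends.
\end{proof}

\begin{lemma}[Early exit is unlikely]\label{lem:exit}
The probability that the loop ends with $|f|<F$ is at most $1/m$.
\end{lemma}
\begin{proof}
Fix a maximum flow $f^*$, and let $D$ be the set of arcs on which $f^*$ differs from the current flow $f$. The function $f^*-f$ is $+1$ on the arcs of $D$ that have their original direction in $G_f$, and $-1$ on those that are reversed. Computing its net flow out of $S$ at the start of an iteration gives
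\begin{equation}\label{eq:cut}
|D\cap\partial^+S|-|D\cap\partial^-S|=F-|f|.
\end{equation}
Let $c(e)=m+1$ for $e\in D$ and $c(e)=1$ for $e\notin D$, and define the potential
\[ \Phi=\sum_{e\in E}c(e)\,x(e). \]

Consider an iteration that starts with $|f|<F$, and condition on the past. By~\eqref{eq:cut} we have $\partial S\ne\emptyset$, so some arc $e$ is sampled. A doubling increases $\Phi$ by $c(e)x(e)$. In an advance, resetting $x(e)$ changes $\Phi$ by $c(e)-c(e)x(e)$. If an augmentation follows, then only the arcs of the path, at most $n-1$ of them, can join $D$. Each has $x$-value $1$, since it was reset when it became a parent arc and has had both endpoints in $S$ ever since. So an advance changes $\Phi$ by at most
\[ (m+1)-c(e)x(e)+m(n-1)\le2mn-c(e)x(e). \]
Each $e\in\partial S$ is sampled with probability $1/(x(e)\,w(\partial S))$, so the factors $x(e)$ cancel, and the change $\Delta\Phi$ satisfies
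\[ \E[\Delta\Phi]\le\frac{c(\partial^-S)-c(\partial^+S)}{w(\partial S)}+2mn\cdot\Pr[\text{advance}]. \]
By~\eqref{eq:cut}, the numerator equals $|\partial^-S|-|\partial^+S|-m(F-|f|)\le m-m=0$. Hence $\E[\Delta\Phi]\le2mn\cdot\Pr[\text{advance}]$.

The iterations that start with $|f|<F$ form an initial segment of the loop, of bounded length, with at most $(n-1)F\le(n-1)m$ advances. Let $\Phi^*$ be the potential at the end of this segment. Initially $\Phi\le m(m+1)\le2m^2$, so summing over the segment gives
\[ \E[\Phi^*]\le2m^2+2mn\cdot(n-1)m\le2m^2n^2\le U/m. \]
If the loop ends with $|f|<F$, then the segment is the whole loop, and it ends because some $x(e)$ reaches $U$. In that case $\Phi^*\ge U$, which has probability at most $1/m$ by Markov's inequality.
\end{proof}

\subsection{Running Time}

After $m+1$ operations to set up the sampler, each iteration makes one call to \textsc{Sample} and changes at most one weight, by a deletion and an insertion. Moving vertices into $S$, moving them out again, and tracing the augmenting paths take $O(1)$ operations per advance in total. Reversing an arc does not affect the sampler. By \Cref{lem:iterations} and \Cref{thm:sampler}, the loop takes $O((m+nF)\log^4n)$ expected time. The clean-up takes $O(m)$ time if $f$ is already maximum and $O(mF)$ time otherwise, so by \Cref{lem:exit} its expected time is $O(m+F)$.

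For the high probability bound, run $\lceil c\log n\rceil$ independent copies in lockstep and stop as soon as one finishes. Each copy exceeds twice its expected time with probability at most $1/2$, so all of them do with probability at most $n^{-c}$. Neither version needs to know $F$. This proves \Cref{thm:main}.

For \Cref{cor:main}, we begin with $k=\lceil\sqrt n\log^2n\rceil$ rounds of blocking flow. On an uncapacitated graph, each round takes $O(m)$ time and increases the residual distance from $s$ to $t$, as long as that distance is finite~\cite{Din70,ET75}. The residual graph then has at most $m/k$ arc-disjoint paths from $s$ to $t$. Applying \Cref{thm:main} to it gives a total expected time of $O(mk+(m+nm/k)\log^4n)=O(m\sqrt n\log^2n)$.

\section{Dynamic Cut Sampling}\label{sec:sampler}

It remains to build the sampler. All graphs in this section are undirected.

\SamplerTheorem*

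\subsection{Pieces and Random Splits}

Let $h=\lceil\log m\rceil+1$. The edges are partitioned into \emph{pieces}, and a piece is discarded when it becomes empty. All edges of a piece $P$ have the same weight $w(P)$ and the same \emph{rank}, an integer in $\{0,\ldots,h-1\}$. We maintain one invariant:
\begin{center}
\emph{Distinct pieces of the same weight and rank have no vertex in common.}
\end{center}
In particular, each vertex lies in at most $h(\log U+1)=O(\log^2n)$ pieces.

Every edge has two \emph{ends}, one at each endpoint. The $2|P|$ ends of a piece $P$ fall into two \emph{sides}: those at vertices of $S$, and the rest. The one with fewer ends is the \emph{small side}, with ties broken arbitrarily, and $\mu(P)\le|P|$ denotes its size. An edge of $P$ belongs to $\partial S$ if and only if exactly one of its ends is on the small side.

The operations act on the pieces as follows, where \textsc{Split} is an internal procedure.

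\begin{itemize}
\item $\textsc{Move}(v)$ leaves the partition unchanged, and $\textsc{Delete}(e)$ removes $e$ from its piece.

\item $\textsc{Insert}(e)$ finds the least $j\ge0$ such that fewer than $2^j$ existing edges have weight $w(e)$ and rank at most $j$. It \emph{merges} all of these edges, together with $e$, into a single piece of rank $j$. There are fewer than $m$ existing edges, so $j\le h-1$.

\item $\textsc{Split}(P)$ scans the small side of $P$. The edges with both ends there are \emph{transferred} to a new piece of the same weight and rank. The edges with exactly one end there are all deleted, and then \emph{re-inserted} one at a time by \textsc{Insert}.

\item $\textsc{Sample}()$ repeats the following \emph{trial} as long as $Z=\sum_Pw(P)\mu(P)$ is positive, and reports $\partial S=\emptyset$ if it finds $Z=0$.
\begin{enumerate}
\item Choose a piece $P$ with probability $w(P)\mu(P)/Z$. Choose a uniformly random end on its small side, and let $e$ be the edge with this end.
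\item Independently with probability $1/\mu(P)$, call $\textsc{Split}(P)$.
\item If $e\in\partial S$, then the trial \emph{succeeds} and the call returns $e$.
\end{enumerate}
\end{itemize}

A merge preserves the invariant because the new piece is the only one of its weight and rank. A split preserves it because, once the crossing edges are deleted, the two parts of $P$ lie on opposite sides of the cut. Note that a split only reorganizes the pieces: the graph, its weights, and $S$ are the same afterwards.

\subsection{Work Bounds}

Let $I$ be the number of insertions, including re-insertions. Let $M$ be the total size of the pieces formed by merges, let $A$ be the sum of $\mu(P)$ over all calls to $\textsc{Split}(P)$, and let $T$ be the number of trials. The first lemma holds for all outcomes of the random choices.

\begin{lemma}[Merges and splits]\label{lem:charging}
After every operation and every trial, $M\le2hI$ and $A\le4h^2I$.
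\end{lemma}
\begin{proof}
Say that an edge has rank $-1$ just before it is inserted or re-inserted. From then until its next deletion, its rank never decreases, so there are at most $hI$ rank increases in total. A merge at rank $j$ forms a piece of at most $2^j$ edges. It raises the rank of the new edge and, if $j\ge1$, of at least $2^{j-1}$ others by the minimality of $j$. So at least half of the edges in any merge gain rank, and $M\le2hI$.

In $\textsc{Split}(P)$, the small side consists of one end of each re-inserted edge and two ends of each transferred edge. A transferred edge lands in a piece of at most $\mu(P)/2\le|P|/2$ edges. The piece containing a given edge grows only when that edge takes part in a merge, so each time an edge takes part in a merge, it is transferred at most $\log m$ times before its next one. Every edge enters through a merge, so there are at most $M\log m$ transfers. Hence $A\le I+2M\log m\le I+4h(h-1)I\le4h^2I$.
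\end{proof}

The next lemma is the reason for splitting with probability $1/\mu(P)$.

\begin{lemma}[Trials and re-insertions]\label{lem:trials}
We have $\E[I]\le2N$ and $\E[T]=\E[A]\le8h^2N$.
\end{lemma}
\begin{proof}
Consider one trial, conditioned on the past and on the chosen piece $P$. Write $\mu=\mu(P)$ and $k=|P\cap\partial S|$. With probability $1/\mu$ the piece is split, which adds $\mu$ to $A$ and causes $k$ re-insertions. Therefore:
\begin{itemize}
\item the expected increase of $A$ is $1$, which is the increase of $T$;
\item the expected number of re-insertions is $k/\mu$, which is the probability that the trial succeeds.
\end{itemize}
We sum both identities over all trials. All terms are non-negative, so this is valid even before we know that $T$ is finite. The first gives $\E[A]=\E[T]$. The second shows that the expected number of re-insertions equals the expected number of successful trials, which is at most $N$ since each call to \textsc{Sample} has at most one. There are at most $N$ other insertions, so $\E[I]\le2N$, and \Cref{lem:charging} gives $\E[A]\le8h^2N$.
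\end{proof}

\subsection{Correctness and Running Time}

\begin{lemma}[Exact sampling]\label{lem:exact}
Every call to \textsc{Sample} has the required distribution.
\end{lemma}
\begin{proof}
Condition on everything before the call. Since $\E[T]$ is finite, the call ends with probability $1$. If $\partial S=\emptyset$, then no trial can succeed, so the call reports this. Otherwise, every piece containing an edge of $\partial S$ has $\mu(P)\ge1$, so $Z$ stays positive and the call returns an edge of $\partial S$.

Each $e\in\partial S$ has exactly one end on the small side of its current piece $P$. So, given the state at the start of a trial, that trial returns $e$ with probability
\[ \frac{w(P)\mu(P)}Z\cdot\frac1{\mu(P)}=\frac{w(e)}Z. \]
Let $Z_i$ be the value of $Z$ at the start of the $i$-th trial of the call, with $1/Z_i=0$ if there is no such trial. The call returns $e$ with probability $w(e)\cdot\sum_{i\ge1}\E[1/Z_i]$. The second factor does not depend on $e$, and these probabilities sum to $1$ over $\partial S$, so it equals $1/w(\partial S)$.
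\end{proof}

For the implementation, a balanced search tree with subtree sums stores a set of weighted items. In $O(\log n)$ time it can insert, delete, or re-weight an item, report the total weight, or draw an item with probability proportional to its weight. We use three tiers of such trees.
\begin{enumerate}
\item For each piece $P$ and each vertex $v$ of $P$, one tree holds the ends of $P$ at $v$, each of weight $1$. We call this tree a \emph{bundle}.
\item For each side of each piece, one tree holds its bundles, weighted by their sizes.
\item One tree holds all pieces, with the integer weights $U\cdot w(P)\mu(P)$.
\end{enumerate}
In addition, each edge points to its piece and its ends, each vertex keeps its bundles in a search tree indexed by piece, and for each weight and rank we keep the list of pieces and their total number of edges. The empty structure is set up in $O(n)$ time.

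Adding an edge to a piece, or removing one, takes $O(1)$ tree operations, and so does the draw in a trial. An insertion finds $j$ in $O(h)$ time and then spends $O(\log n)$ time per edge of the merged piece. Apart from its re-insertions, $\textsc{Split}(P)$ touches only edges with an end on the small side, so it takes $O(\mu(P)\log n)$ time. Finally, $\textsc{Move}(v)$ shifts each of the $O(\log^2n)$ bundles of $v$, as a single item, to the other side of its piece and re-weights that piece, in $O(\log^3n)$ time overall. The total time is therefore
\[ O\big(n+N\log^3n+(I+M+A+T)\log n\big), \]
which has expectation $O(n+N\log^3n)$ by \Cref{lem:charging,lem:trials}. Together with \Cref{lem:exact}, this proves \Cref{thm:sampler}.

\section{Conclusion}

We end with three questions. First, \Cref{thm:sampler} provides, for power-of-two weights, the cut-sampling operations used in~\cite{LLZ26}. Does it bring their general matching algorithm down to $n^2\log^{O(1)}n$ time? We have not checked the remaining steps of that algorithm.

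Second, the term $nF$ arises because each search starts again from $\{s\}$. Can enough of the search tree be kept after an augmentation to give an equally short algorithm with near-linear running time?

Third, both the search and the sampler are analyzed through first moments alone. It would be interesting to know whether their random choices can be replaced by a simple deterministic schedule.

\end{document}
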